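\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Oq}{\mathcal{O}_q(SL(2))}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\top}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}

\title[Galois objects over the quantum group of a bilinear form]{Galois objects over the quantum group of a bilinear form: arbitrary base rings and homotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Galois objects of the quantum group of a nondegenerate bilinear form, and in particular those of $\Oq$, up to isomorphism over any commutative ring. We also classify them completely up to homotopy over algebraically closed fields, finite fields, and all local and global fields of characteristic different from $2$.
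\end{abstract}

\maketitle

\section*{Introduction}

The Galois objects of a Hopf algebra play the role of its torsors. Besides isomorphism, they carry a coarser equivalence relation, homotopy, which was defined by Kassel \cite{K} and Kassel--Schneider \cite{KS}. We study both relations for the Hopf algebra $\B(E)$ that Dubois-Violette and Launer \cite{DL} attach to a matrix $E\in GL_n(k)$, $n\geq2$. The quantum group $\Oq$ belongs to this family. For an invertible matrix $F$ we write $\tau(F)=\Tr(F^{-1}F\T)$.

Over a field, Bichon \cite{B1} constructed a Galois object $\B(E,F)$ for each invertible matrix $F$ of size $m\geq 2$ with $\tau(F)=\tau(E)$. Aubriot \cite{A} proved that over a principal ideal domain every Galois object has this form, and that the isomorphism class corresponds to the congruence class of $F$. Over rings other than fields, he obtained the flatness of $\B(E,F)$ only for special matrices. For homotopy over an algebraically closed field, he showed that equality of the sizes is necessary, and that equality of the characteristic polynomials of $F^{-1}F\T$ is sufficient. This leaves a gap in every size $m\geq4$, and we know of no later work that narrows it. Other treatments of the isomorphism problem over fields can be found in \cite{EO,Y,B2}.

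We first remove all hypotheses on the ring. Over any commutative ring, the $\B(E)$-Galois objects form a category equivalent to that of nondegenerate bilinear forms on finitely generated projective modules $P$ of rank at least $2$ with $\tau(P)=\tau(E)$ (Theorem~\ref{iso}). The main point is that the algebras involved are always projective modules.

We then turn to homotopy. Over an arbitrary field, two Galois objects given by isotropic matrices are homotopic if and only if the matrices have the same size and the same determinant modulo squares (Theorem~\ref{isotropic}). Over an algebraically closed field this closes the gap: \emph{the size is a complete homotopy invariant}. More generally, size and determinant classify all Galois objects, for every $E$, exactly when every ternary quadratic form over $k$ is isotropic (Corollary~\ref{complete}).

Anisotropic matrices can be rigid, in the sense that their homotopy class is a single isomorphism class. Over a local or global field of characteristic not $2$, we prove that an anisotropic matrix of size $m$ is rigid if $m\leq3$, or if it is definite at a real place where $\tau(E)>m-4$. In every other case it is homotopic to an isotropic matrix (Theorem~\ref{arith}). This completes the classification over these fields. In characteristic $2$ our proof covers all sizes except $4$. Over a general field, we do not classify the anisotropic matrices of size at least~$4$.

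Section~1 fixes the terminology. Section~2 proves projectivity, and Section~3 deduces the classification up to isomorphism. Homotopy is treated in Section~4 for general fields and in Section~5 for local and global fields.

\section{Hopf-Galois objects and homotopy}

Let $H$ be a Hopf algebra over a commutative ring $k$, and let $Z$ be a left $H$-comodule algebra with coaction $\delta$. Its \textbf{canonical map} $Z\otimes Z\to H\otimes Z$ sends $z\otimes z'$ to $\delta(z)(1\otimes z')$. We call $Z$ a \textbf{Galois object} if it is faithfully flat over $k$ and this map is bijective. Its coinvariants are then reduced to $k$. We use two standard facts about a Galois object $Z$.

\begin{itemize}
\item[(G1)] If $Z'$ is a comodule algebra with bijective canonical map, then every morphism of comodule algebras $Z'\to Z$ is an isomorphism (\cite[Remark 3.11]{S}, \cite[Lemma 1.1]{KS}).
\item[(G2)] For a right comodule $V$, let $\omega_Z(V)=V\Box_HZ\subset V\otimes Z$ be the cotensor product. The multiplication of $Z$ induces natural isomorphisms
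\[
\omega_Z(V)\otimes Z\cong V\otimes Z,\qquad \omega_Z(V)\otimes\omega_Z(V')\cong\omega_Z(V\otimes V'),
\]
and $\omega_Z$ is a monoidal functor (\cite{U}, \cite{Sc}).
\end{itemize}

Following \cite{KS}, \textbf{homotopy} is the equivalence relation on $H$-Galois objects generated as follows: $Z_0$ and $Z_1$ are related if they are isomorphic to the specializations at $t=0$ and $t=1$ of an $H[t]$-Galois object over $k[t]$. The set of classes is denoted by $\mathcal H_k(H)$.

\section{The comodule algebra $\B(E,P)$}

A \textbf{bilinear module} is a finitely generated projective $k$-module $P$ with a bilinear form $b$ that induces an isomorphism $P\to P^*$. The inverse form $\sum_r x_r\otimes y_r\in P\otimes P$ is characterized by
\begin{equation}\label{zigzag}
\sum_r b(x,x_r)y_r=x=\sum_r x_r\,b(y_r,x)\qquad(x\in P).
\end{equation}
We put $\tau(P)=\sum_r b(x_r,y_r)$. If $P=k^m$ and $b$ has matrix $F$, this is
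\[
\tau(F)=\sum_{i,j}(F^{-1})_{ij}F_{ij}=\Tr(\sigma_F),\qquad \sigma_F=F^{-1}F\T .
\]
The matrix $\sigma_F$ is the \textbf{asymmetry} of $F$ \cite{R}. It preserves $b$, and it satisfies $b(y,x)=b(x,\sigma_Fy)$. Inverting a block triangular matrix gives
\begin{equation}\label{block}
\tau\begin{pmatrix}F_1&B\\0&F_2\end{pmatrix}=\tau(F_1)+\tau(F_2)-\Tr(F_1^{-1}BF_2^{-1}B\T).
\end{equation}

Fix $n\geq2$ and $E\in GL_n(k)$. Let $\B(E,P)$ be the algebra generated by symbols $z_i(x)$, for $1\leq i\leq n$, which are linear in $x\in P$ and subject to
\begin{equation}\label{rel}
\sum_{i,j}E_{ij}\,z_i(x)z_j(y)=b(x,y),\qquad \sum_r z_i(x_r)z_j(y_r)=(E^{-1})_{ij}.
\end{equation}
This construction commutes with base change. When $P$ is free with matrix $F$, it gives Bichon's algebra $\B(E,F)$, generated by the entries of an $n\times m$ matrix $z$ with $z\T Ez=F$ and $zF^{-1}z\T=E^{-1}$.

The Hopf algebra $\B(E)$ is $\B(E,E)$, with generators $a_{ij}$ and comultiplication $\Delta(a_{ij})=\sum_l a_{il}\otimes a_{lj}$. It coacts on $\B(E,P)$ by $z_i(x)\mapsto\sum_l a_{il}\otimes z_l(x)$. The canonical map of $\B(E,P)$ is always bijective. For free $P$ this is \cite[Proposition 2]{A}, after \cite[Proposition 3.3]{B1}, and bijectivity is a local property.

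We call $P$ \textbf{admissible} if $\tau(P)=\tau(E)$ and $P$ has rank at least $2$ at every prime ideal of $k$.

\begin{theorem}\label{projective}
Let $k$ be a commutative ring and $P$ an admissible bilinear module. Then $\B(E,P)$ is a projective $k$-module containing $k$ as a direct summand. In particular, it is a $\B(E)$-Galois object.
\end{theorem}

Let $T$ be the tensor algebra on the generators. Let $M_d$ be the quotient of $T_{\leq d}$ by the span of the products $uru'$, where $r$ is one of the relations \eqref{rel} and $\deg u+\deg u'\leq d-2$. The modules $M_d$ are finitely presented and commute with base change. Moreover $M_0=k$ and $\B(E,P)=\varinjlim M_d$.

We begin with the fibres. The use of the diamond lemma here goes back to Bichon \cite[Section 4]{B1}, who treats $\Oq$.

\begin{lemma}\label{diamond}
Let $k$ be an algebraically closed field and $F\in GL_m(k)$, with $m\geq2$ and $\tau(F)=\tau(E)$. Then $M_d\to\B(E,F)$ is injective, and $\dim M_d$ depends only on $n$, $m$ and $d$.
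\end{lemma}

\begin{proof}
Put $G=F^{-1}$. Replacing $E$ and $F$ by congruent matrices amounts to a linear change of generators. Since $E$ and $G$ have isotropic vectors, we may assume that $E_{11}=G_{11}=0$ and $E_{12}G_{12}\neq0$.

Set $z_{i\alpha}>z_{j\beta}$ when $(i,\alpha)$ precedes $(j,\beta)$ lexicographically. Order words by length and then lexicographically. The relations are the entries of $R=z\T Ez-F$ and $R'=zGz\T-E^{-1}$. The leading word of $R_{\alpha\beta}$ is $z_{1\alpha}z_{2\beta}$, and that of $R'_{ij}$ is $z_{i1}z_{j2}$. The ambiguities are therefore
\[
z_{11}z_{22},\qquad z_{1\alpha}z_{21}z_{j2},\qquad z_{i1}z_{12}z_{2\beta}.
\]
In $T$ we have the identities
\[
\sum_{\alpha,\beta}G_{\alpha\beta}R_{\alpha\beta}=\sum_{i,j}E_{ij}R'_{ij},\qquad
(RGz\T)_{\alpha j}=(z\T ER')_{\alpha j},\qquad
(zGR)_{i\beta}=(R'Ez)_{i\beta},
\]
the first because $\tau(E)=\tau(F)$. On each side of each identity, exactly one term has the corresponding ambiguous word as its leading word, and all the other terms have smaller leading words. So the ambiguities are resolvable relative to the order.

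By \cite[Theorem 1.2]{Be}, the words containing no subword $z_{1\alpha}z_{2\beta}$ or $z_{i1}z_{j2}$ form a basis of $\B(E,F)$. Reductions do not increase length, so those of length at most $d$ span $M_d$. Both assertions follow.
\end{proof}

Over a ring there may be no isotropic vector with which to start this argument. We work instead over a universal ring, which turns out to be reduced.

\begin{proof}[Proof of Theorem \ref{projective}]
It suffices to prove that the maps $M_d\to M_{d+1}$ are injective with projective cokernels. This is a local question, so we may assume that $P$ is free, with matrix $F$ of size $m\geq2$. The property is preserved by base change. We may thus assume that $E$ and $F$ are matrices of indeterminates and that $k=\mathcal U/(\Phi)$, where
\[
\mathcal U=\mathbb Z[E_{ij},F_{\alpha\beta},(\det E)^{-1},(\det F)^{-1}],\qquad \Phi=\tau(E)-\tau(F).
\]

We claim that $\Phi$ is square-free in the factorial ring $\mathcal U$. For $E=\left(\begin{smallmatrix}y&1\\0&1\end{smallmatrix}\right)\oplus I_{n-2}$, formula \eqref{block} gives $\tau(E)=n-1/y$. So $\partial\Phi/\partial E_{11}$ takes the value $1$ at an integral point, and it involves only the variables $E_{ij}$. Likewise $\partial\Phi/\partial F_{11}$ is nonzero and involves only the $F_{\alpha\beta}$. A prime element whose square divides $\Phi$ divides both derivatives. It must then be a prime number, which the value $1$ excludes.

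Thus $k$ is reduced and Noetherian. By Lemma~\ref{diamond}, the fibres of $M_d$ have constant dimension, so $M_d$ is projective. By the same lemma, $M_d\to M_{d+1}$ is injective on every fibre. It is therefore split injective.
\end{proof}

\section{Classification up to isomorphism}

The following result extends \cite[Theorems 4 and 7]{A} from principal ideal domains to all commutative rings, and dispenses with the flatness hypothesis of the latter. The recovery of $P$ from the fibre functor follows \cite{A}.

\begin{theorem}\label{iso}
Let $k$ be a commutative ring, $n\geq2$ and $E\in GL_n(k)$. The functor $P\mapsto\B(E,P)$ is an equivalence from the category of admissible bilinear modules and isometric isomorphisms to the category of $\B(E)$-Galois objects. In particular, every $\B(E)$-Galois object is a projective $k$-module.
\end{theorem}

\begin{proof}
Let $V=k^n$, with basis $(v_i)$ and coaction $v_j\mapsto\sum_iv_i\otimes a_{ij}$. The form $\beta\colon V\otimes V\to k$ of matrix $E$ and its inverse $k\to V\otimes V$ are colinear.

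Let $Z$ be a Galois object and $P=\omega_Z(V)$. Applying the monoidal functor $\omega_Z$ to these two maps, we obtain a form $b$ on $P$ and a tensor $\sum x_r\otimes y_r$. They satisfy \eqref{zigzag} and $\sum b(x_r,y_r)=\tau(E)$. By \eqref{zigzag}, $P$ is finitely generated projective and $b$ is nondegenerate.

Suppose that $P$ has rank at most $1$ at a prime with residue field $\kappa$. Then $b\otimes\kappa\colon P\otimes P\otimes\kappa\to\kappa$ is injective, and so is $b\otimes Z\otimes\kappa$. By (G2) this last map is isomorphic to $\beta\otimes Z\otimes\kappa$, which is not injective because $n\geq2$ and $Z\otimes\kappa\neq0$. Hence $P$ is admissible.

Write $x\in P$ as $\sum_iv_i\otimes t_i(x)$. The definitions of $b$ and of $\sum x_r\otimes y_r$ say exactly that the elements $t_i(x)\in Z$ satisfy \eqref{rel}. Since $x\in V\Box Z$, we have $\delta(t_i(x))=\sum_la_{il}\otimes t_l(x)$. We obtain a natural morphism of comodule algebras $\B(E,P)\to Z$, and it is an isomorphism by (G1).

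Conversely, let $P$ be admissible. Then $Z=\B(E,P)$ is a Galois object by Theorem~\ref{projective}. The natural map
\[
\eta\colon P\to\omega_Z(V),\qquad x\mapsto\sum_iv_i\otimes z_i(x)
\]
preserves the forms. The composite $P\otimes Z\to\omega_Z(V)\otimes Z\cong V\otimes Z$ is locally given by left multiplication by the matrix $z$, which has the two-sided inverse $F^{-1}z\T E$. So $\eta\otimes Z$ is bijective, and $\eta$ is bijective by faithful flatness.
\end{proof}

\section{Galois objects up to homotopy}

From now on $k$ is a field and $\tau=\tau(E)$. Let $\X$ be the set of invertible matrices $F$ over $k$, of any size $m\geq2$, with $\tau(F)=\tau$. A \textbf{path} is a matrix $F(t)\in GL_m(k[t])$ with $\tau(F(t))=\tau$.

Finitely generated projective $k[t]$-modules are free. So Theorem~\ref{iso}, applied to $k$ and to $k[t]$, identifies $\mathcal H_k(\B(E))$ with the quotient of $\X$ by the equivalence relation generated by congruence and by $F(0)\sim F(1)$ for all paths. We call equivalent matrices \textbf{homotopic}. After an affine change of parameter, a path joins any two of its values at points of $k$.

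The determinant is constant along a path. The size and the \textbf{discriminant} $\det F\in k^*/k^{*2}$ are therefore homotopy invariants. We say that $F$ is \textbf{isotropic} if $x\T Fx=0$ for some nonzero $x\in k^m$.

\begin{theorem}\label{isotropic}
Let $k$ be any field. Two isotropic matrices in $\X$ are homotopic if and only if they have the same size and the same discriminant.

In each size $m\geq3$, all discriminants occur among the isotropic matrices of $\X$. In size $2$, isotropic matrices exist in $\X$ if and only if $\mu+\mu^{-1}=\tau$ for some $\mu\in k^*$. They then form a single class, of discriminant $-\mu$.
\end{theorem}

We use a family of matrices for which $\tau$ is an affine function of some free entries. Let $m\geq3$, $A\in GL_{m-2}(k)$, $y\in k$ and $w\in k^{m-3}$. With blocks of sizes $1$ and $m-3$, write
\[
A=\begin{pmatrix}a&u\T\\u'&A'\end{pmatrix},\qquad A^{-1}=\begin{pmatrix}s&r\T\\c&C\end{pmatrix}.
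\]
Define $F=F(A,y,w)$ by the first formula below; its inverse is given by the second:
\[
F=\begin{pmatrix}0&1&0&0\\0&0&a&u\T\\1&0&y&w\T\\0&0&u'&A'\end{pmatrix},\qquad
F^{-1}=\begin{pmatrix}0&-sy-w\T c&1&*\\1&0&0&0\\0&s&0&r\T\\0&c&0&C\end{pmatrix}.
\]
The matrix $F$ is isotropic, and
\begin{equation}\label{trace}
\det F=\det A,\qquad \tau(F)=-sy+w\T(r-c)+\Tr(CA'^{\top}).
\end{equation}
These formulas hold over $k[t]$ as well.

\begin{lemma}\label{normal}
Let $F\in\X$ be isotropic of size $m$. If $m=2$, then $F$ is homotopic to $\left(\begin{smallmatrix}0&1\\\mu&0\end{smallmatrix}\right)$ for some $\mu$ with $\mu+\mu^{-1}=\tau$. If $m\geq3$, then $F$ is homotopic to some $F(A,y,w)$, where $\det A$ is any prescribed representative of the discriminant of $F$.
\end{lemma}

\begin{proof}
Let $b$ be the form of $F$ and let $e_1$ be a nonzero isotropic vector. The linear forms $\varphi=b(e_1,\cdot)$ and $\psi=b(\cdot,e_1)$ are nonzero and vanish at $e_1$.

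Suppose first that $\psi=\mu\varphi$, as is always the case for $m=2$. In a basis $(e_i)$ with $\varphi=e_2^*$, the matrix of $b$ is
\[
\begin{pmatrix}0&1&0\\\mu&y&w\T\\0&w'&F'\end{pmatrix}.
\]
Its determinant is $-\mu\det F'$ and its value of $\tau$ is $\mu+\mu^{-1}+\tau(F')$. Neither depends on $(y,w,w')$, so we may move these entries along a line to any value. For $m=2$, take $y=0$. For $m\geq3$, take $y=0$, $w'=0$ and $w\neq0$. Then $e_2$ is isotropic, and the forms $b(e_2,\cdot)$ and $b(\cdot,e_2)$ are independent.

We may thus assume that $\varphi$ and $\psi$ are independent. Choose a basis $(e_i)$ with $\varphi=e_2^*$ and $\psi=e_3^*$. Adding a multiple of $e_1$ to $e_2$ makes $b(e_2,e_2)=0$. Adding multiples of $e_1$ to the $e_i$ with $i\geq3$ then makes $b(e_i,e_2)=0$. The matrix now has the form $F(A,y,w)$. Finally, the basis $(\lambda e_1,\lambda^{-1}e_2,\lambda^{-1}e_3,e_4,\dots)$ preserves this form and divides the determinant by $\lambda^2$.
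\end{proof}

\begin{proof}[Proof of Theorem \ref{isotropic}]
The case $m=2$ follows from Lemma~\ref{normal}, since the two matrices attached to $\mu$ and $\mu^{-1}$ are congruent.

Let $m\geq3$ and $d\in k^*$. Let $Y$ be the set of matrices $F(A,y,w)\in\X$ with $\det A=d$, and let $Y_s\subset Y$ be the subset on which $s$ takes a given value. We must show that $Y$ is nonempty and lies in one homotopy class. For $m=3$, it is a single point by \eqref{trace}. Assume $m\geq4$.

\emph{(i) For $s\neq0$, the set $Y_s$ is nonempty and lies in one class.} Write
\[
A^{-1}=\begin{pmatrix}1&0\\c/s&I\end{pmatrix}\begin{pmatrix}s&0\\0&\Gamma\end{pmatrix}\begin{pmatrix}1&r\T/s\\0&I\end{pmatrix},\qquad\det\Gamma=\frac1{sd}.
\]
The vectors $r,c,w$ and the matrix $\Gamma$ of this determinant can be chosen freely, and \eqref{trace} then determines $y$ as a polynomial function of them. Since $SL_{m-3}(k)$ is generated by elementary matrices, any two choices are joined by a polynomial family.

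\emph{(ii) A point of $Y_0$ is homotopic to a point of $Y_s$, for every $s\neq0$.} Since $A$ is invertible, some entry $r_j$ of $r$ is nonzero. Add to the first column of $A^{-1}$ the column containing $r_j$, multiplied by $t$. This defines $A(t)$, of determinant $d$, with $s(t)=r_jt$. The polynomial
\[
g(t)=w\T(r-c(t))+\Tr(CA'(t)\T)-\tau
\]
vanishes at $0$, so $y(t)=g(t)/(r_jt)$ is a polynomial. By \eqref{trace}, $F(A(t),y(t),w)$ is a path, and it meets every $Y_s$. It starts at $F(A,y(0),w)$. This matrix is joined to $F(A,y,w)$ by a line, because \eqref{trace} does not involve $y$ when $s=0$.

\emph{(iii) Conclusion.} By (i) and (ii), we are done if $Y_0\neq\emptyset$ or if $k=\mathbb F_2$. By \eqref{trace}, $Y_0$ is nonempty as soon as some $A$ of determinant $d$ has $s=0$ and $r\neq c$. For $m\geq5$, take a monomial matrix whose permutation is the cycle $(1\,2\,3)$. For $m=4$, take $r\in k^*$ with $dr^2\neq-1$, and $c=-1/(dr)$.

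The only case left is $m=4$, $k=\mathbb F_3$ and $d=-1$. Here we take
\[
A(t)^{-1}=\begin{pmatrix}t^2+t-1&t+1\\t&1\end{pmatrix},\qquad y=0.
\]
Since $r-c=1$, we can solve \eqref{trace} for $w\in k[t]$. The resulting path joins $Y_{-1}$ to $Y_1$.
\end{proof}

Anisotropic matrices behave differently. We call $F\in\X$ \textbf{rigid} if every matrix homotopic to $F$ is congruent to $F$. The next proposition is a nonsymmetric version of Harder's theorem on symmetric forms over $k[t]$ (see \cite{Kn}), and its proof follows the same idea.

\begin{prop}\label{harder}
Let $F(t)$ be a path with $F(0)$ anisotropic. If the characteristic polynomial of $\sigma_{F(t)}$ does not depend on $t$, then $F(1)$ is congruent to $F(0)$. In particular, anisotropic matrices of size $2$ or $3$ are rigid.
\end{prop}

\begin{proof}
Let $b$ be the form of $F(t)$ on $k(t)^m$, let $\sigma$ be its asymmetry, and let $\mathcal O\subset k(t)$ be the ring of fractions of degree at most $0$. The algebra $k[\sigma]$ is finite-dimensional and contains $\sigma^{-1}$. Hence there are $\mathcal O$-lattices $\Lambda$ with $\sigma\Lambda=\Lambda$ and $b(\Lambda,\Lambda)\subset\mathcal O$. Choose a maximal one. Since $b(y,x)=b(x,\sigma y)$, its left and right duals are equal. This dual $\Lambda^\#$ is again stable under $\sigma$.

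Let $r\geq0$ be minimal with $t^{-r}\Lambda^\#\subset\Lambda$. If $r\geq2$, the lattice $\Lambda+t^{1-r}\Lambda^\#$ contradicts maximality. So $t^{-1}\Lambda^\#\subset\Lambda$.

By the Birkhoff--Grothendieck theorem, there are a basis $(v_i)$ of $k[t]^m$ and integers $n_i$ such that $(t^{n_i}v_i)$ is a basis of $\Lambda$. The dual basis $(v_i')$ with respect to $b$ is also a basis of $k[t]^m$, and $t^{-n_i}v_i'\in\Lambda^\#$. Therefore
\[
t^{2n_i}\,b(v_i,v_i)\in\mathcal O,\qquad t^{-2n_i-1}\,b(v_i',v_i')\in\mathcal O .
\]
The polynomials $b(v_i,v_i)$ and $b(v_i',v_i')$ are nonzero, because $F(0)$ is anisotropic. It follows that $n_i=0$ for all $i$. Thus $b(v_i,v_j)\in k[t]\cap\mathcal O=k$, and $F(t)$ is congruent over $k[t]$ to a constant matrix.

For the last assertion, note that $\det\sigma=1$ and $\Tr\sigma^{-1}=\Tr\sigma$. In sizes $2$ and $3$, the characteristic polynomial is thus determined by $\tau$.
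\end{proof}

\begin{cor}\label{complete}
\textup{(a)} If $k$ is algebraically closed, then $\B(E,F)\mapsto(\text{size of }F)$ induces a bijection
\[
\mathcal H_k(\B(E))\cong\{2,3,4,\dots\}.
\]

\textup{(b)} For a field $k$, size and discriminant are complete homotopy invariants for all $E$ if and only if every ternary quadratic form over $k$ has a nontrivial zero. This condition holds for finite fields and, more generally, for $C_1$ fields.
\end{cor}

\begin{proof}
Part (a) is immediate from Theorem~\ref{isotropic}.

Assume that ternary forms have nontrivial zeros. Then Theorem~\ref{isotropic} applies to all matrices of size at least $3$. An anisotropic $F\in\X$ of size $2$ represents $1$, so it is congruent to $\left(\begin{smallmatrix}1&\beta\\0&d\end{smallmatrix}\right)$, where $d$ is any representative of its discriminant. By \eqref{block} we have $\beta^2=(2-\tau)d$, and the sign of $\beta$ can be changed by congruence. So $F$ is determined up to congruence by its discriminant. No isotropic matrix of size $2$ in $\X$ has this discriminant. Otherwise we could take $d=-\mu$ and $\beta=\mu-1$, and the vector $(1,1)$ would be isotropic.

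Conversely, an anisotropic ternary form can be written $x\T Ex$ with $E$ triangular and invertible. By Proposition~\ref{harder}, $E$ is not homotopic to the isotropic matrices of the same size and discriminant given by Theorem~\ref{isotropic}.
\end{proof}

\section{Local and global fields}

We say that $F$ is \textbf{definite} at a real place of $k$ if the quadratic form $x\T Fx$ is definite there. We count $\R$ and $\mathbb C$ among the local fields. The Hasse--Minkowski theorem is used in the following form: over a local or global field, a quadratic form in at least five variables has a nontrivial zero unless it is definite at some real place. (See \cite{L}; in positive characteristic these fields are $C_2$.)

\begin{theorem}\label{arith}
Let $k$ be a local or global field, and let $F\in\X$ be anisotropic of size $m$. If $\operatorname{char}k=2$, assume that $m\neq4$.
\begin{enumerate}
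\item If $m\leq3$, or if $F$ is definite at a real place where $\tau>m-4$, then $F$ is rigid.
\item In all other cases, $F$ is homotopic to an isotropic matrix.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{isotropic}, this determines $\mathcal H_k(\B(E))$. For instance, in each size $m\geq4$ there is one class for each element of $k^*/k^{*2}$. The remaining classes of that size are the congruence classes of the matrices that are definite at a real place where $\tau>m-4$.

We put $\rho=m-\tau$. The proof of (2) requires two different constructions, one for $m=4$ and one for $m\geq5$. The first works over any field of characteristic not $2$.

\begin{lemma}\label{four}
Let $\operatorname{char}k\neq2$, and let $F\in\X$ be anisotropic of size $4$. Suppose that the quadratic form $\Theta(w)=\Tr(wFwF\T)$ has a nontrivial zero on the six-dimensional space of alternating matrices. Then $F$ is homotopic to an isotropic matrix.
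\end{lemma}

\begin{proof}
Let $b$ be the form of $F$ on $V=k^4$. We have
\begin{equation}\label{wedge}
\Theta(xy\T-yx\T)=-2\bigl(b(x,x)b(y,y)-b(x,y)b(y,x)\bigr).
\end{equation}
An anisotropic form is nondegenerate on every plane, so a nontrivial zero $w$ of $\Theta$ is invertible. Put $\langle x,y\rangle=x\T w^{-1}y$, and let $X^*=wX\T w^{-1}$ be the adjoint for this symplectic form. Note that $\langle x,Xx\rangle=0$ for all $x$ if and only if $X^*=X$.

Put $p=wF$, so that $b(x,y)=\langle x,py\rangle$ and $p^*=-wF\T$. The endomorphism $\nu=pp^*$ is invertible, self-adjoint and of trace zero. A self-adjoint endomorphism is annihilated by its Pfaffian characteristic polynomial \cite[Proposition 2.9]{KMRT}, so $\nu^2\in k^*$. Thus $K=k[\nu]$ is a quadratic \'etale algebra, with conjugation $\nu\mapsto-\nu$, and $V$ is a free $K$-module of rank $2$. We can write $\langle\,,\rangle=\Tr_{K/k}\circ\,\Omega$, with $\Omega$ a nondegenerate alternating $K$-bilinear form. In particular $\langle x,Kx\rangle=0$, and $gg^*=\det_Kg$ for every $K$-linear map $g$.

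Write $p=h+j$, where $h$ commutes with $\nu$ and $j$ anticommutes with $\nu$. Maps that anticommute with $\nu$ have trace zero. Also $\Tr(\nu^{-1}j^2)=\Tr(j\nu^{-1}j)=-\Tr(\nu^{-1}j^2)$, so this trace vanishes. Using $p^{-1}=p^*\nu^{-1}$, we obtain
\[
\tau(F)=-\Tr(p^{-1}p^*)=-\Tr(\nu^{-1}p^2)=-\Tr_{K/k}\bigl(\nu^{-1}((\tr_Kh)^2-2\det\nolimits_Kh)\bigr).
\]
Consequently, let $p_t$ be a polynomial family with $p_0=p$ and $p_tp_t^*=\nu$, whose $K$-linear part has constant trace and determinant over $K$. Then $w^{-1}p_t$ is a path starting at $F$. It is enough to find such a family, together with a vector $x$ for which $\langle x,p_tx\rangle$ has degree exactly $1$ in $t$. There are three cases.

\emph{Case 1: $j=0$.} Take a $K$-basis $(e,e')$ with $\Omega(e,e')=1$, and set $N(\alpha e+\beta e')=\bar\beta\nu e$. Then $N^2=0$ and $N\nu=-\nu N$. Also $N^*=N$, because $\Tr_{K/k}(\beta\bar\beta\nu)=0$. The family $p_t=(1+tN)p$ satisfies $p_tp_t^*=\nu(1-tN)(1+tN)=\nu$, and its $K$-linear part is $h$. If $Np$ were self-adjoint, comparing the images of $Np$ and $p^*N$ would give $p^*e\in Ke$, hence $b(e,e)=0$. So $\langle x,Npx\rangle\neq0$ for some $x$.

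\emph{Case 2: $he\in Ke$ for some $e\neq0$.} Set $N=\Omega(e,\cdot)\,e$. Then $N^2=0$, $N^*=-N$ and $\tr_K(hN)=\Omega(e,he)=0$. So $p_t=p(1+tN)$ is a family of the required kind. If $pN$ were self-adjoint, comparing the images of $pN$ and $-Np^*$ would give $pe\in Ke$, hence $b(e,e)=0$. So $\langle x,pNx\rangle\neq0$ for some $x$.

\emph{Case 3: neither of the above holds.} Then $h$ is invertible, and $J=jh^*$ is nonzero. The part of $pp^*=\nu$ that anticommutes with $\nu$ is $J+J^*$. So $J^*=-J$, and we can choose $x$ with $\langle x,Jx\rangle\neq0$. If $K\cong k\times k$, both components of $x$ are nonzero, since $J$ exchanges the two orthogonal eigenspaces of $\nu$. As we are not in Case 2, $(x,hx)$ is a $K$-basis of $V$.

Put $\delta=\det_Kh$. Let $g_t$ be the $K$-linear transvection that fixes $x$ and sends $hx$ to $hx+t\delta x$. Set $h_t=g_thg_t^{-1}$ and $p_t=ph^{-1}h_t$. Since $\det_K(h^{-1}h_t)=1$, we have $p_tp_t^*=\nu$, and the $K$-linear part of $p_t$ is $h_t$. Finally $p_tx=px+t\,ph^*x=px+t(\delta x+Jx)$, so
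\[
\langle x,p_tx\rangle=b(x,x)+t\langle x,Jx\rangle .\qedhere
\]
\end{proof}

For $m\geq5$ we need a normal form and two lemmas on polynomials. The normal form is a variant of Lanczos tridiagonalization.

\begin{lemma}\label{bipartite}
An anisotropic matrix of size $m$ is congruent to $\left(\begin{smallmatrix}D_1&B\\0&D_2\end{smallmatrix}\right)$, where $D_1$ and $D_2$ are diagonal of sizes $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$.
\end{lemma}

\begin{proof}
Let $b$ be an anisotropic form. We show by induction that any $e_1\neq0$ extends to a basis in which, for $i\neq j$, we have $b(e_i,e_j)=0$ unless $i$ is odd and $|i-j|=1$. The lemma follows by listing the odd indices first.

The hyperplane $V'=\{x: b(x,e_1)=0\}$ does not contain $e_1$, and $b$ is nondegenerate on it. So there is a nonzero $e_2\in V'$ such that $b(e_1,\cdot)$ is a multiple of $b(e_2,\cdot)$ on $V'$. Apply the induction hypothesis to the transpose of $b$ on $V'$, starting from $e_2$. This gives $e_2,\dots,e_m$ with the required relations. They include $b(e_2,e_j)=0$ for $j\geq3$, whence $b(e_1,e_j)=0$ for $j\geq3$.
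\end{proof}

\begin{lemma}\label{cross}
Let $k$ be a number field and $\Sigma$ a nonempty set of real places. Let $\xi,\eta\in k$ satisfy $\xi>0$ and $\eta>1$ at each $v\in\Sigma$. Then there are nonconstant $A,C\in k[t]$, with $A(0)=0$ and $C(0)=1$, such that $(\xi-A^2)(\eta-C^2)\geq0$ on $[0,\infty)$ at each $v\in\Sigma$.
\end{lemma}

\begin{proof}
Let $L=k[X,Y]/(X^2-\xi,Y^2-\eta)$. For $v\in\Sigma$, identify $L\otimes_kk_v$ with $\R^4$ in such a way that the first coordinates of $X$ and $Y$ are positive. By weak approximation, choose $\theta\in L$ whose coordinates $(\theta_1,\dots,\theta_4)$ are close to $(1,-2,-3,-4)$ at every $v\in\Sigma$.

Fix $v$. A linear form on $\R^4$ that is nonnegative on all powers $\theta^i$, $i\geq1$, involves only the first coordinate. Otherwise its dominant term would alternate in sign. So the convex cone spanned by these powers is dense in the half-space $x_1\geq0$, and its interior is $x_1>0$. Both $X$ and $Y-1$ lie in this interior. For all large $N$, each of them is therefore of the form $\sum_{i=1}^Nc_i\theta^i$ with all $c_i>0$.

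This is a linear system in the $c_i$, defined over $k$. By weak approximation, it has a solution in $k^N$ that is positive at all $v\in\Sigma$. We thus obtain $A$ and $C$, increasing on $[0,\infty)$ at each $v$, with $A(0)=0$, $C(0)=1$, $A(\theta)=X$ and $C(\theta)=Y$. On $[0,\infty)$, both $\xi-A^2$ and $\eta-C^2$ pass from positive to negative exactly at $\theta_1$.
\end{proof}

The next lemma combines a change of variable with the description of quaternion norms that underlies Pourchet's work \cite{P} on sums of squares of polynomials.

\begin{lemma}\label{norm}
Let $\mathcal A$ be a quaternion division algebra over a number field $k$. Let $g\in k[t]$ satisfy $g(0)=1$, and assume that $g\geq0$ on $[0,\infty)$ at every real place ramified in $\mathcal A$. Then $g(\lambda t^N)=\Nrd(y)$ for some positive integers $\lambda,N$ and some $y\in\mathcal A[t]$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ run over the finite places ramified in $\mathcal A$, with normalized valuations $v_{\mathfrak p}$. Choose $\lambda$ so that $v_{\mathfrak p}(\zeta/\lambda)\neq0$ for every $\mathfrak p$ and every root $\zeta\in\overline{k_{\mathfrak p}}$ of $g$. Then choose a power $N\geq2$ of $2$ so large that all the rational numbers $v_{\mathfrak p}(\zeta/\lambda)/N$ have even denominator. Every root of $g_1=g(\lambda t^N)$ now generates an extension of $k_{\mathfrak p}$ of even degree. Moreover $g_1\geq0$ on $\R$ at the ramified real places.

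Let $\pi$ be a monic irreducible factor of $g_1$ of odd multiplicity. The field $k'=k[t]/(\pi)$ has even local degree above every ramified place. So it splits $\mathcal A$, by the Albert--Brauer--Hasse--Noether theorem. Hence $\mathcal A[t]/(\pi)\cong M_2(k')$ has a left ideal of codimension $2\deg\pi$ over $k$. By Euclidean division, its preimage is $\mathcal A[t]y_\pi$, with $y_\pi$ monic of degree $\frac12\deg\pi$. Then $\Nrd(y_\pi)$ is monic of degree $\deg\pi$ and divides $\pi^2$, so it equals $\pi$.

Squares are reduced norms, so $g_1=c\Nrd(y)$ for some $c\in k^*$ and $y\in\mathcal A[t]$. Since $g_1(0)=1$, we conclude that $g_1=\Nrd(y(0)^{-1}y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arith}]
\emph{Part (1).} The case $m\leq3$ is Proposition~\ref{harder}. Suppose that $F$ is definite at a real place where $\rho<4$, and let $F(t)$ be a path starting at $F$. We work at that place.

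Let $I$ be the nonempty open set of $t\in\R$ for which $S(t)=F(t)+F(t)\T=F(t)(1+\sigma_{F(t)})$ is definite. For $t\in I$, the asymmetry is an isometry of $S(t)$. Its eigenvalues $\zeta$ thus have modulus $1$ and differ from $-1$, and they satisfy $\sum|1-\zeta|^2=2\rho$. Those different from $1$ come in conjugate pairs. So $|1-\zeta|^2\leq\rho$, that is, $|1+\zeta|^2\geq4-\rho$. Therefore
\[
|\det S(t)|\geq|\det F|\,(4-\rho)^{m/2}\qquad(t\in I).
\]
It follows that $I$ is closed, so $I=\R$. The coefficients of the characteristic polynomial of $\sigma_{F(t)}$ are then bounded polynomials in $t$, hence constants. Proposition~\ref{harder} shows that $F$ is rigid.

\emph{Part (2), $m=4$.} By Lemma~\ref{four} and Hasse--Minkowski, it suffices to show that $\Theta$ is not definite at any real place. We work at such a place. If $F$ is not definite, take independent real vectors $x,y$ with $b(x,x)=b(x,y)=0$ and apply \eqref{wedge}.

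If $F$ is definite, then $\tau\leq0$ by hypothesis. Up to sign and congruence, $F$ is the block sum of two rotations, of angles $\phi,\phi'\in[0,\pi/2)$. Then $\tau=4\cos(\phi+\phi')\cos(\phi-\phi')$, so $\cos(\phi+\phi')\leq0$. The map $w\mapsto FwF\T$ is orthogonal for the scalar product $\Tr(w\T w')$, and its eigenvalues are $1$, $1$ and $e^{i(\pm\phi\pm\phi')}$. Hence $\Theta(w)=-\Tr(w\T FwF\T)$ is not definite.

\emph{Part (2), $m\geq5$.} By Hasse--Minkowski, $F$ is definite at some real place. So $k$ is $\R$ or a number field. We proceed in three steps.

\emph{Step 1: choice of a basis.} Put $F$ in the form of Lemma~\ref{bipartite}. By \eqref{block}, $\rho=\Tr(D_1^{-1}BD_2^{-1}B\T)$. Let $\Sigma$ be the nonempty set of real places at which $D_1$ and $D_2$ are both definite. For $v\in\Sigma$, put $\epsilon_v=1$ if they have the same sign and $\epsilon_v=-1$ otherwise. We claim that
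\begin{equation}\label{sign}
\epsilon_v(\rho-4)\geq0\qquad(v\in\Sigma).
\end{equation}
If $\epsilon_v=-1$, then $\rho\leq0$. If $\epsilon_v=1$, normalize $D_1$ and $D_2$ to $\pm I$ over $\R$. Then $\rho$ is the sum of the squares of the entries of $B$, so $|x\T By|\leq\sqrt\rho\,|x|\,|y|$. If $\rho<4$, this makes $F$ definite at $v$, contrary to the hypothesis. This proves \eqref{sign}. In particular $\rho\neq0$, since $\epsilon_v=1$ at a place where $F$ is definite.

For a nonzero vector $e$ in the space of $D_1$, put $\gamma_0=e\T BD_2^{-1}B\T e/e\T D_1e$. The sum of these numbers over an orthogonal basis is $\rho$. So $\gamma_0$ is neither identically $0$ nor identically $\rho$. Since $D_1$ has size at least $3$, weak approximation gives a vector $e$ with $\gamma_0\neq0,\rho$ whose orthogonal complement for $D_1$ is indefinite at every real place where $D_1$ is indefinite. Complete $e$ to an orthogonal basis. Then $F=\Psi(0,c_0,B_0)$, where
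\[
\Psi(a,c,B')=\begin{pmatrix}d&a\T&c\T\\0&D&B'\\0&0&D_2\end{pmatrix}
\]
and $D$, $D_2$ are diagonal of size at least $2$.

\emph{Step 2: a quadratic equation.} Put
\[
\alpha=a\T D^{-1}a/d,\qquad \gamma=c\T D_2^{-1}c/d,\qquad Q(x)=\Tr(D^{-1}xD_2^{-1}x\T).
\]
The quadratic form $Q$ is isometric to $D\otimes D_2$. It is definite exactly at the places $v\in\Sigma$, where its sign is $\epsilon_v$. Inverting the triangular matrix $\Psi$ gives
\[
m-\tau(\Psi)=\alpha+\gamma+Q(B')-a\T D^{-1}B'D_2^{-1}c/d .
\]
Put $x=B'-ac\T/(2d)$ and complete the square. The condition $\tau(\Psi)=\tau$ becomes
\begin{equation}\label{key}
Q(x)=(\rho-4)\,\frac{\alpha}{4}+\Bigl(1-\frac\alpha4\Bigr)(\rho-\gamma).
\end{equation}
At the starting point we have $\alpha=0$, $\gamma=\gamma_0$ and $x=B_0$. We put $f_0=Q(B_0)=\rho-\gamma_0\neq0$.

Let $a_1$ be the first coordinate vector, and let $\alpha_1$ be the corresponding value of $\alpha$. At each $v\in\Sigma$ we have $\alpha_1>0$, and both $\gamma_0$ and $f_0$ have sign $\epsilon_v$. So $\xi=4/\alpha_1>0$ and $\eta=\rho/\gamma_0>1$ at $v$. Take $A$ and $C$ as in Lemma~\ref{cross}; for $k=\R$, take $A=\sqrt\xi\,t$ and $C=1+(\sqrt\eta-1)t$. For $a=Aa_1$ and $c=Cc_0$, the right-hand side of \eqref{key} is
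\[
f=\frac{\alpha_1}{4}\Bigl((\rho-4)A^2+\gamma_0(\xi-A^2)(\eta-C^2)\Bigr).
\]
We have $f(0)=f_0$. By \eqref{sign}, $f/f_0\geq0$ on $[0,\infty)$ at each $v\in\Sigma$.

\emph{Step 3: solving the equation.} We claim that $f(\lambda t^N)=Q(x(t))$ for some positive integers $\lambda,N$ and some polynomial matrix $x(t)$. For $k=\R$ this holds because $f(t^2)/f_0$ is a sum of two squares in $\R[t]$.

Let $k$ be a number field. By weak approximation, choose a binary subform of $D$ that is indefinite at every real place where $D$ is indefinite, and do the same for $D_2$. Their tensor product is a subform $Q_0$ of $Q$, of dimension $4$ and square discriminant, which is definite exactly at the places in $\Sigma$. By Hasse--Minkowski, $Q_0$ represents $f_0$. Hence $Q_0\cong f_0\Nrd$ for a quaternion algebra whose set of ramified real places is $\Sigma$. Lemma~\ref{norm}, applied to $f/f_0$, proves the claim.

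Now $Q(x(0))=f_0=Q(B_0)\neq0$. By Witt's theorem, we may apply a constant isometry of $Q$ and assume that $x(0)=B_0$. Put $a(t)=A(\lambda t^N)a_1$ and $c(t)=C(\lambda t^N)c_0$. By \eqref{key},
\[
F(t)=\Psi\bigl(a(t),\,c(t),\,x(t)+a(t)c(t)\T/(2d)\bigr)
\]
is a path starting at $F$. Its upper left $2\times2$ block is triangular, with constant diagonal and with off-diagonal entry $A(\lambda t^N)$. For a large integer $t$, this block is indefinite at every real place. Then $F(t)$ is isotropic, by Hasse--Minkowski.
\end{proof}

\begin{cor}
Let $k=\R$ and $m\geq4$. The $\B(E)$-Galois objects given by matrices of size $m$ form two homotopy classes if $\tau\leq m-4$ or $\tau>m$, four classes if $\tau=m$, and a continuum of classes if $m-4<\tau<m$.
\end{cor}

\begin{proof}
The two discriminants give two classes. By Theorem~\ref{arith}, further classes arise only from definite matrices with $\rho<4$, and these are rigid. Up to sign and congruence, a definite matrix is a block sum of rotations of angles $\phi_i\in[0,\pi/2)$, together with a block $(1)$ if $m$ is odd. The angles are determined, up to order, by the asymmetry. The result follows from $\rho=4\sum_i\sin^2\phi_i$.
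\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[A]{A} T. Aubriot, \emph{On the classification of Galois objects over the quantum group of a nondegenerate bilinear form}, Manuscripta Math. 122 (2007), 119--135. Statements are numbered as in arXiv:math/0606147.

\bibitem[Be]{Be} G. M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978), 178--218.

\bibitem[B1]{B1} J. Bichon, \emph{The representation category of the quantum group of a non-degenerate bilinear form}, Comm. Algebra 31 (2003), 4831--4851.

\bibitem[B2]{B2} J. Bichon, \emph{Hopf-Galois objects and cogroupoids}, arXiv:1006.3014.

\bibitem[DL]{DL} M. Dubois-Violette and G. Launer, \emph{The quantum group of a non-degenerate bilinear form}, Phys. Lett. B 245 (1990), 175--177.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Module categories over representations of $SL_q(2)$ and graphs}, Math. Res. Lett. 11 (2004), 103--114.

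\bibitem[K]{K} C. Kassel, \emph{Quantum principal bundles up to homotopy equivalence}, in: The Legacy of Niels Henrik Abel, Springer, 2004, 737--748.

\bibitem[KS]{KS} C. Kassel and H.-J. Schneider, \emph{Homotopy theory of Hopf Galois extensions}, Ann. Inst. Fourier 55 (2005), 2521--2550.

\bibitem[Kn]{Kn} M. Knebusch, \emph{Grothendieck- und Wittringe von nichtausgearteten symmetrischen Bilinearformen}, Sitzungsber. Heidelberg. Akad. Wiss. Math.-Natur. Kl. (1969/70), 93--157.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The Book of Involutions}, Amer. Math. Soc., 1998.

\bibitem[L]{L} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields}, Amer. Math. Soc., 2005.

\bibitem[P]{P} Y. Pourchet, \emph{Sur la repr\'esentation en somme de carr\'es des polyn\^omes \`a une ind\'etermin\'ee sur un corps de nombres alg\'ebriques}, Acta Arith. 19 (1971), 89--104.

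\bibitem[R]{R} C. Riehm, \emph{The equivalence of bilinear forms}, J. Algebra 31 (1974), 45--66.

\bibitem[Sc]{Sc} P. Schauenburg, \emph{Hopf-Galois and bi-Galois extensions}, Fields Inst. Commun. 43 (2004), 469--515.

\bibitem[S]{S} H.-J. Schneider, \emph{Principal homogeneous spaces for arbitrary Hopf algebras}, Israel J. Math. 72 (1990), 167--195.

\bibitem[U]{U} K.-H. Ulbrich, \emph{Galois extensions as functors of comodules}, Manuscripta Math. 59 (1987), 391--397.

\bibitem[Y]{Y} S. Yamagami, \emph{Fiber functors on Temperley-Lieb categories}, arXiv:math/0405517.

\end{thebibliography}

\end{document}
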